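\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
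\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\textbf{\textsc{Rigidity of the infinite fern and $p$-adic Hodge parameters over unramified fields}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $n\geq 2$ and an unramified extension $K/\Qp$ of degree $f$. A non-critical crystalline representation of $\Gal_K$ of dimension $n$ has $(n-1)(f-1)$ Hodge parameters that compare different embeddings of $K$. These parameters escape Ding's first-order theory. We prove that the infinite fern, and hence the eigenvariety, determines them. In fact, a family of representations of $\Gal_K$ that is transverse to the crystalline locus at one generic non-critical point is determined, up to semisimplification and unramified twist, by the Hodge--Tate weights and the Frobenius slopes of its crystalline points. It is enough to know the slopes up to a bounded error.
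\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide how much of a $p$-adic family of Galois representations is remembered by its infinite fern. Let $K/\Qp$ be unramified of degree $f$, and let $V$ be an $n$-dimensional crystalline representation of $\Gal_K$ with regular Hodge--Tate weights. Assume that $\varphi^f$ has distinct eigenvalues on $D=D_{\cris}(V)$. Once the weights and eigenvalues are fixed, $V$ is given by one flag for each embedding $\sigma$ of $K$, modulo a single copy of the diagonal torus $\mathbf{T}$. Its \textit{Hodge parameter} therefore lies in the source of
\begin{equation}\label{forget}
\mathbf{T}\backslash(\GL_n/\mathbf{B})^f\longrightarrow(\mathbf{T}\backslash\GL_n/\mathbf{B})^f,
\end{equation}
where $\mathbf{B}$ is a Borel subgroup. If $V$ comes from an automorphic form, the weight and the Hecke eigenvalues at $p$ of that form do not record this parameter.

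A non-critical form lies on $n!$ families of finite slope, one for each ordering of the eigenvalues. These families, those through their other classical points, and so on, are the leaves of the infinite fern of Gouv\^ea--Mazur \cite{GM} and Chenevier \cite{Che}. Ding \cite{Ding} discovered that the linear relations among the tangent spaces of the $n!$ leaves determine the image of the Hodge parameter under (\ref{forget}); see also Breuil--Ding \cite{BD}. For $K=\Qp$ this recovers $V$. For $K\neq\Qp$, the non-critical fibres of (\ref{forget}) have dimension $(n-1)(f-1)$, and when $n=2$ all the parameters lie in these fibres. The problem of locating them on the automorphic side goes back to Breuil \cite[\S 3]{Bre} and is recalled in the introduction of \cite{Ding}. For $n=2$, Scholze's functor \cite{Sch} recovers the Galois representation from a whole Banach representation of $\GL_2(K)$. To our knowledge it has remained open whether the eigenvariety determines these parameters. We show that it does, and that much less information suffices.

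Let $V$ now be a family of $n$-dimensional representations of $\Gal_K$ over a smooth rigid space $X$. A point $x$ is \textit{good} if $V_x$ is generic non-critical crystalline with regular weights and the map
\[T_xX\longrightarrow H^1(K,\ad V_x)/H^1_f(K,\ad V_x)\]
is surjective. The last condition is automatic for the universal local family. For a global polarized family it follows from the vanishing of an adjoint Selmer group. The \textit{slopes} of a crystalline representation are the valuations of the eigenvalues of $\varphi^f$, listed in increasing order.

\begin{thm}\label{intro1}(Theorem \ref{main})
Let $V$ and $V'$ be families of $n$-dimensional representations of $\Gal_K$ over a smooth connected rigid space $X$ which has a good point for $V$. Suppose that there is a constant $B$ with the following property. Whenever $V_y$ is crystalline with regular weights, $V'_y$ is crystalline with the same weights, and corresponding slopes of $V_y$ and $V'_y$ differ by at most $B$.

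Then, on a finite \'etale cover of $X$, there is an unramified character $\eta$ such that $\tr V'=\eta\cdot\tr V$. Moreover $V'_y\cong V_y\otimes\eta_y$ if $V_y$ is absolutely irreducible, or if $V_y$ and $V'_y$ are both generic non-critical crystalline with regular weights.
\end{thm}

\begin{thm}\label{intro2}(Theorem \ref{global})
Let $\pi,\pi'$ be automorphic representations of definite unitary groups in $n$ variables satisfying Hypothesis \ref{hyp}, with the same local field $K$. Suppose that there is a map between the germs of their polarized deformation spaces which sends crystalline automorphic points to such points, preserves their weights, and changes their slopes by a bounded amount. Then $\rho_{\pi'}|_{\Gal_K}$ is an unramified twist of $\rho_\pi|_{\Gal_K}$.
\end{thm}

\begin{rmk}
These statements appear to be new even for $\GL_2(\Qp)$. There they say that the valuations of $a_p$ along the fern of Gouv\^ea--Mazur determine $a_p$ up to twist. The positions of the points in the deformation space are essential here. By the ghost theorem \cite{LTXZ}, the multiset of slopes alone is often governed by the residual representation.
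\end{rmk}

The proof compares tangent spaces at infinitely many points. Move along a leaf by adding an integer $k$ to the largest weight at every embedding. The Kodaira--Spencer class normal to the leaf is analytic in $k$. Its dual exponential is not: by Perrin-Riou's formula \cite{PR}, it involves the Euler factor
\[\cE(p^k\varphi),\qquad \cE(Z)=\frac{1-p^{-1}Z^{-1}}{1-Z}.\]
Now $p^k$ behaves like an independent variable over the analytic functions of $k$, an observation that goes back to \cite{GM}. So we may expand the comparison of tangent spaces in powers of $p^k$. The constant term respects the embeddings of $K$, and the next term contains the semilinear operator $\varphi$, which permutes them. This ties the embeddings together. For $K=\Qp$, the Frobenius eigenvalues are detected in the same way by
\[\cE(Z/p)^{-1}\cE(Z)=\frac{(1-pZ)(1-Z/p)}{p(1-Z)^2}.\]

\begin{rmk}
We do not treat ramified $K$, for which we lack an analogue of Proposition \ref{PR}. Nor do we construct a locally analytic representation of $\GL_n(K)$ that determines $V$. The representation-theoretic form of the question in \cite{Bre,Ding} is not settled here.
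\end{rmk}

\section{Preliminaries}

\subsection{General notation}

Put $q=p^f$ and normalize $\val(p)=1$. Let $E/\Qp$ be a finite extension containing the images of all embeddings of $K$, and let $\Sigma$ be the set of these embeddings. Rigid spaces are over $E$, points are classical points, and we enlarge $E$ when convenient. A subset $S$ of a reduced rigid space \textit{accumulates} at $x$ if $x$ has a basis of affinoid neighbourhoods in each of which $S$ is Zariski dense. We write $[a,b]=\{a,\dots,b\}$.

For an affinoid $Y$, let $\cR_Y$ be the Robba ring over $K\otimes_{\Qp}\cO(Y)$ in the variable $T$, and put $t=\log(1+T)$. Let $\cT$ be the space of continuous characters of $K^\times$; it is smooth of dimension $f+1$. A character $\delta$ gives a rank one $(\varphi,\Gamma)$-module $\cR_Y(\delta)$ \cite[\S6.2]{KPX}. Let $\unr(u)$ be the unramified character with $p\mapsto u$. Then $\cR_Y(\unr(u))=\cR_Y\otimes\Delta(u)$, where $\Delta(u)$ is the rank one $\varphi$-module over $K\otimes\cO(Y)$ with $\varphi^f=u$. For $h\in\Z^\Sigma$ put $z^h=\prod_\sigma\sigma^{h_\sigma}$ and $|h|=\sum_\sigma h_\sigma$. We write $t^h\cR_Y$ for the submodule $\cR_Y(z^h)$ of $\cR_Y[1/t]$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and $\langle\chi\rangle^s=\exp(s\log\chi)$ for small $s$.

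\subsection{Crystalline representations and their deformations}

For a de Rham $(\varphi,\Gamma)$-module $M$ we have the Bloch--Kato exponential and the dual exponential
\[\exp:D_{\mathrm{dR}}(M)\to H^1(M),\qquad \nu:H^1(M)\to\Fil^0D_{\mathrm{dR}}(M).\]
We use the following standard properties, after fixing signs once and for all; see \cite[\S2]{Nak} and \cite[\S3]{BHS}.
\begin{itemize}
\item[(D1)] Both maps are functorial. They are adjoint, up to a universal sign, for the Tate pairing and the pairing induced by $\Tr=\Tr_{K/\Qp}$.
\item[(D2)] Suppose that $M$ is crystalline and that neither $1$ nor $q^{-1}$ is an eigenvalue of $\varphi^f$. Then $\nu$ is bijective if all weights are $\leq0$, and $\exp$ is bijective if all weights are $\geq1$. In the latter case let $M=\Hom(M_2,M_1)$ with $M_1,M_2$ crystalline. The extension $\exp(L)$ has $\varphi$-module $D_{\cris}(M_1)\oplus D_{\cris}(M_2)$, and its filtration is the image of the direct sum filtration under $1+L$.
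\item[(D3)] Let $M$ have regular weights, and let $c\in H^1(\End M)$ be a first-order deformation. Then $\nu(c)$ acts on the graded pieces of the Hodge filtration by the derivatives of the corresponding Sen weights.
\end{itemize}

Let $V$ be crystalline with weights $h_{1,\sigma}>\dots>h_{n,\sigma}$, and let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $\varphi^f$ on $D=D_{\cris}(V)=\bigoplus_\sigma D_\sigma$. We call $V$ \textit{generic} if $\alpha_i/\alpha_j\notin\{1,q\}$ for $i\neq j$. In that case let $D_i$ be the $\alpha_i$-eigenspace, and put $D_I=\bigoplus_{i\in I}D_i$. Let $F^i\subset D$ be the $K\otimes E$-submodule whose $\sigma$-component is the step of codimension $i$ of the Hodge filtration of $D_\sigma$. Let $\fb\subset\End_{K\otimes E}(D)$ be the stabilizer of $F^\bullet$.

The pair $(I,\sigma)$ is \textit{non-critical} if $D_{I,\sigma}\cap F^{|I|}_\sigma=0$, and $V$ is \textit{non-critical} if all pairs are. We then write $\pi_I\in\fb$ for the projection onto $D_I$ along $F^{|I|}$. Every ordering of the eigenvalues then gives a triangulation of $D_{\mathrm{rig}}(V)$ with parameters $\unr(\alpha_i)z^{h_i}$.

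\begin{dfn}
Let $V$ be a family over a smooth rigid space $X$. At a crystalline point $x$ with regular weights, let $\nu_x:T_xX\to\fb$ be the Kodaira--Spencer map followed by $\nu$. We call $x$ \textit{good} if $V_x$ is generic and non-critical and $\nu_x$ is surjective.
\end{dfn}

For generic $V_x$, the map $\nu$ identifies $H^1(K,\ad V_x)/H^1_f(K,\ad V_x)$ with $\fb$. So this agrees with the definition in the introduction.

\subsection{Interpolation of periods}

Let $M$ be a $(\varphi,\Gamma)$-module over $\cR_Y$. By \cite[\S4.4]{KPX}, its cohomology is computed by a perfect complex of $\cO(Y)$-modules in degrees $0,1,2$. This complex is compatible with base change and has Euler characteristic $-f\cdot\mathrm{rank}(M)$. Hence the locus where $H^0(M_y)\neq0$ is Zariski closed. Choosing a minimal complex at a point $x$ gives the first two of the following facts.
\begin{itemize}
\item[(C1)] If $H^0(M_x)=H^2(M_x)=0$, then near $x$ the module $H^1(M)$ is free and compatible with base change.
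\item[(C2)] If $\dim H^0(M_x)=1$, then near $x$ the first differential is a vector of $\dim H^1(M_x)$ functions. The points of their zero scheme are the $y$ with $H^0(M_y)\neq0$. Over this zero scheme $M$ has an invariant section that is non-zero in every fibre.
\item[(C3)] If a morphism $\cR_Y(\delta)\to M$ is a saturated injection at $x$, then near $x$ it is injective and its cokernel is a $(\varphi,\Gamma)$-module.
\end{itemize}
To see (C3), note that by Frobenius the surjectivity of the dual map can be tested on one closed annulus. There the support of the cokernel is an affinoid with empty fibre over $x$, so it is empty over a neighbourhood of $x$.

The next lemma is a variant of Kisin's interpolation of crystalline periods \cite{Kis}, in which the eigenvalue is not assumed to vary analytically. An \textit{annulus} means $\{u:c_1\leq\val u\leq c_2\}$ with $c_1,c_2$ rational.

\begin{lem}\label{interp}
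Let $Y$ be a smooth affinoid, $x\in Y$, $M$ a $(\varphi,\Gamma)$-module over $\cR_Y$, $\delta:K^\times\to\cO(Y)^\times$ a character, and $U$ an annulus. Assume:
\begin{itemize}
\item[(1)] the points $y$ such that $\Hom(\cR(\delta_y\unr(u)),M_y)\neq0$ for some $u\in U$ accumulate at $x$;
\item[(2)] $M_x$ is crystalline, $\delta_x=\unr(\beta)z^h$, and $\varphi^f$ has exactly one eigenvalue in $\beta U$, counted with multiplicity.
\end{itemize}
Then, after shrinking $Y$ around $x$, there are a map $u:Y\to U$ and a morphism $\cR_Y(\delta\unr(u))\to M$ that is non-zero in every fibre.
\end{lem}

\begin{proof}
Let $\alpha=\beta u_0$ be the eigenvalue in (2). Let $W\subset Y\times U$ be the closed locus where the $\Hom$ in (1) is non-zero. Its fibre over $x$ is contained in $\{u_0\}$, so a power of $u-u_0$ lies in $\mathfrak{m}_x\cO(W)$. After shrinking $Y$, therefore, $W$ lies in as small a neighbourhood of $(x,u_0)$ as we like. By (1) it contains $(x,u_0)$. At this point the $\Hom$ has dimension one, as one sees by applying $D_{\cris}$.

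Let $r_1,r_2,\dots$ be the equations given by (C2). Suppose that all the $\partial r_i/\partial u$ vanish at $(x,u_0)$. Then the morphism at $(x,u_0)$ lifts to $E[\epsilon]/\epsilon^2$ with $u=u_0(1+\epsilon)$ and with $M_x$ kept constant. Applying $D_{\cris}$ gives vectors $w\neq0$ and $w'$ with $(\varphi^f-\alpha)w=0$ and $(\varphi^f-\alpha)w'=\alpha w$. This contradicts (2).

So some $r_i$ cuts out the graph of a function $u$ near $x$. By (1), all the equations vanish identically on this graph. Now apply the last assertion of (C2).
\end{proof}

\begin{lem}\label{crysfam}
Let $M$ have rank $r$ over a closed disc $C$, and let $S\subset C$ contain $0$ and accumulate at $0$. Let $U_1,\dots,U_r$ be disjoint annuli. Assume that for $y\in S$ the module $M_y$ is crystalline, with weights independent of $y$ and with an eigenvalue in each $U_i$. Let $h^+,h^-\in\Z^\Sigma$ be the largest and smallest weights. After shrinking $C$, there are maps $\alpha_i:C\to U_i$ such that
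\[t^{h^+}\cR_C\otimes\Delta\subset M\subset t^{h^-}\cR_C\otimes\Delta,\qquad\Delta=\bigoplus_i\Delta(\alpha_i).\]
Moreover, the Hodge filtrations on $D_{\cris}(M_y)=\Delta_y$, for $y\in S$, are the fibres of a filtration of $\Delta$ by subbundles.
\end{lem}

\begin{proof}
Apply Lemma \ref{interp} to $(M,z^{h^+},U_i)$ and to $(M^\vee,z^{-h^-},U_i^{-1})$. The two resulting functions are inverse to each other on $S$, hence everywhere. We obtain maps
\[t^{h^+}\cR_C\otimes\Delta\to M\to t^{h^-}\cR_C\otimes\Delta.\]
Their composite is induced by an endomorphism of the $\varphi$-module $\Delta$ that is invertible at $0$. After shrinking $C$ we may normalize it to be the identity. The ranks are equal, so both maps become isomorphisms after inverting $t$.

For fixed large $H$ and $l$, the space $\Fil^i\Delta_y$ is the kernel of the fibre at $y$ of the natural map
\[\Delta\to t^{-H}D^+_{\mathrm{dif},l}(M)/t^iD^+_{\mathrm{dif},l}(M)\]
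of finite projective $\cO(C)$-modules. The rank of this map is the same at all points of $S$, including $0$. It is therefore constant near $0$, and the kernel is a subbundle.
\end{proof}

\section{The infinite fern}

In this section $V$ is a family of rank $n\geq2$ over a smooth connected rigid space $X$, and $\bD=D_{\mathrm{rig}}(V)$. A tuple $(\delta_1,\dots,\delta_n)$ has \textit{algebraic weight} $(h_i)$ if $\delta_i=z^{h_i}$ on $\cO_K^\times$ for all $i$. Its \textit{gaps} are the integers $h_{i,\sigma}-h_{i+1,\sigma}$.

\subsection{Leaves}

The following construction is well known for universal families \cite{Che,Nak2}.

\begin{pro}\label{leaf}
Let $x$ be good, and fix an ordering $\alpha_1,\dots,\alpha_n$ of its eigenvalues. There is a smooth locally closed affinoid $Y\subset X$ through $x$, the \textit{leaf}, over which $\bD$ has a triangulation with parameters $\delta_i$ lifting $\unr(\alpha_i)z^{h_i}$. Let $\kappa_i\in K\otimes\cO(Y)$ be the Sen weight of $\delta_i$. After shrinking $Y$, the following hold.
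\begin{itemize}
\item[(1)] $T_xY$ consists of the $v$ such that $\nu_x(v)$ preserves every $D_{[1,i]}$. For such $v$,
\[\nu_x(v)=\sum_{i=1}^nd\kappa_i(v)\,(\pi_{[1,i]}-\pi_{[1,i-1]}).\]
\item[(2)] The weight map $(\delta_i|_{\cO_K^\times})_i$ is smooth on $Y$, and each $\val\delta_i(p)$ is constant. The extension of $\cR(\delta_{i+1})$ by $\cR(\delta_i)$ is non-split at every point.
\item[(3)] Let $y\in Y$ have algebraic weight $(h_i(y))$ with positive gaps. Suppose that the numbers $\delta_{i,y}(p)p^{-|h_i(y)|}$ have pairwise ratios different from $1$ and $q$. Then $V_y$ is crystalline with these eigenvalues, the pairs $([1,i],\sigma)$ are non-critical, and $\nu_y$ is surjective.
\end{itemize}
\end{pro}

\begin{proof}
We construct the triangulation one step at a time. At step $i$ we have a quotient $\bD^{(i)}$ of rank $n-i+1$. Take the product of the base with $\cT$, and consider $\bD^{(i)}(\delta_i^{-1})$ for the universal character $\delta_i$. At the base point its $H^0$ has dimension one, because the eigenvalues are distinct. Its $H^2$ vanishes, because its weights are $\leq0$. By (C2) and (C3), the triangulation extends over a subspace defined by $(n-i+1)f+1$ equations.

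After $n$ steps we obtain $Y\subset X\times\cT^n$, of dimension at least $\dim X-fn(n-1)/2$ at the base point. Since $\Hom(\cR(\delta_{i,x}),\cR(\delta_{j,x}))=0$ for $i<j$, the triangulation of $\bD_x$ has only the constant lift to the constant deformation. Hence $T_xY\to T_xX$ is injective. By functoriality its image lies in the subspace described in (1). That subspace has codimension $fn(n-1)/2$, because $\nu_x$ is surjective and the flags $D_{[1,\bullet]}$ and $F^\bullet$ are opposite. So $Y$ is smooth at $x$, is locally closed in $X$ after shrinking, and has the stated tangent space. The formula in (1) follows from (D3). It shows that the weight map is smooth at $x$.

The extensions in (2) are non-split at $x$ by non-criticality. By (C1) they remain non-split nearby.

In (3), $V_y$ is crystalline by (D2) and induction. The $i$-th step of its triangulation carries the $i$ largest weights, so $([1,i],\sigma)$ is non-critical. Let $Q$ be the quotient of $\End\bD|_Y$ by the endomorphisms preserving the triangulation. By (C1) we have a map of vector bundles $TX|_Y\to H^1(Q)$. By (D2), $\nu$ identifies $H^1(Q_y)$ with $D_{\cris}(Q_y)$, which is the quotient of $\fb$ by the stabilizer in $\fb$ of $D_{[1,\bullet]}$. The map of bundles is thus surjective at $x$, and hence on $Y$ after shrinking. Finally, $\nu_y(T_yY)$ is that whole stabilizer, because the weight map is smooth. So $\nu_y$ is surjective.
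\end{proof}

\begin{dfn}\label{fern}
A \textit{fern} for $V$ is a set $\cF$ of crystalline points with regular weights which contains a good point and has the following property. For every good $x\in\cF$ and every leaf $Y$ at $x$, after shrinking $Y$ there is $c\geq1$ such that $\cF$ contains every point of $Y$ of algebraic weight with gaps $\geq c$.
\end{dfn}

If $X$ has a good point, the set of all crystalline points with regular weights is a fern, by Proposition \ref{leaf}(3). From now on we fix a fern $\cF$ and an integer $B\geq0$. A tuple of eigenvalues $(\alpha_i)$ is \textit{separated} if
\begin{equation}\label{sep}
\Big|\sum_{i\in I}\val\alpha_i-\sum_{j\in J}\val\alpha_j\Big|>2nB+f\qquad\text{whenever }I\neq J,\ |I|=|J|.
\end{equation}
For $(x,Y,c)$ as in Definition \ref{fern}, let $\cP(Y)\subset\cF$ be the set of points of algebraic weight with gaps $\geq c$ and with separated eigenvalues. On $Y$, condition (\ref{sep}) only removes the weights on finitely many affine hyperplanes. As the weight map is smooth, $\cP(Y)$ accumulates at $x$.

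\subsection{Exponential maps along cyclotomic arcs}

Let $C$ be a small closed disc around $0$ with coordinate $s$. An integer $k\geq0$ is \textit{admissible} if it lies in $C$ and is divisible by $2(p-1)$. Then $\langle\chi\rangle^k=\chi^k$. A property holds for \textit{almost all} $k$ if there is a finite set $\Xi\subset\Z_p$ such that, on each compact subset of $\Z_p\setminus\Xi$, it holds for all sufficiently large admissible $k$. This notion is stable under finite conjunctions, and the integers in question accumulate at $0$.

\begin{lem}\label{indep}
If $P(s,Z)\in\cO(C)[Z]$ is non-zero, then $P(k,p^k)\neq0$ for almost all $k$.
\end{lem}

\begin{proof}
The lowest non-zero coefficient of $P$ has finitely many zeros. On a compact set avoiding them, the corresponding term dominates when $k$ is large.
\end{proof}

Consequently, an identity between rational functions of $Z$ over $\cO(C)$ is valid as soon as it holds at $(k,p^k)$ for almost all $k$. For $\cE(Z)=(1-p^{-1}Z^{-1})/(1-Z)$ we record the expansions
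\begin{align}
\cE(Z)&=-(pZ)^{-1}R(Z),\qquad R(Z)=\frac{1-pZ}{1-Z}=1+(1-p)Z+\cdots,\label{E1}\\
\cE(Z/p)^{-1}&=-Z-(1-p^{-1})(Z^2+Z^3+\cdots),\label{E2}\\
\cE(Z/p)^{-1}\cE(Z)&=p^{-1}\big(1-p^{-1}(p-1)^2Z+\cdots\big).\label{E3}
\end{align}

Let $\Delta=\Delta(u)$ with $u\in\cO(C)^\times$ and $u(0)\notin\{1,q,q^{-1}\}$. Put $M=\cR_C\otimes\Delta\otimes\langle\chi\rangle^{-s}$. For admissible $k$ we identify $D_{\cris}(M_k)=t^k\Delta_k$ with $\Delta_k$. Its Frobenius then becomes $p^k\varphi$. The next result is a family version of the formulas of Perrin-Riou \cite{PR}, proved by her construction.

\begin{pro}\label{PR}
Let $e\geq0$ be an integer. After shrinking $C$, there are constants $\gamma_k,\gamma_k^*\in\Qp^\times$ for which the following hold for $k=0$ and for all large admissible $k$.
\begin{itemize}
\item[(1)] There is an $\cO(C)$-linear isomorphism $b:H^1(t^{-e}M)\to\Delta$ such that
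\[\nu(z_k)=\gamma_k\,\cE(p^k\varphi)\,b(z)_k\qquad\text{for all }z\in H^1(t^{-e}M).\]
\item[(2)] For each $z\in H^1(tM^\vee)$ there is an $\cO(C)$-linear form $\lambda$ on $\Delta$ such that, writing $z_k=\exp(L_k)$,
\[\Tr L_k(\xi)=\gamma^*_k\,\lambda_k\big(\cE(p^{k-1}\varphi)^{-1}\xi\big)\qquad\text{for all }\xi\in\Delta_k.\]
\end{itemize}
The same constants can be used for any finite collection of modules $\Delta$.
\end{pro}

\begin{proof}
(1) We use only that $u(0)\notin\{1,q^{-1}\}$. Shrink $C$ so that $1-\varphi$ is invertible on $\Delta$. Choose $N>e$ such that $p^{N-e}\varphi$ is topologically nilpotent on $\Delta$. By Vandermonde, there is a finite sum $G=\sum_ac_a(1+T)^a$, over positive integers $a$ prime to $p$ and with rational $c_a$, such that $G\equiv t^e\bmod t^N$. For $\xi\in\Delta$ put
\[\Phi=(1-\varphi)^{-1}\xi+\sum_{i\geq0}\varphi^i\big((t^{-e}G-1)\xi\big).\]
On each closed disc $|T|\leq r<1$ we have $\varphi^i(G-t^e)=O(p^{iN})$. So the series converges, and $t^e\Phi$ is analytic on $|T|<1$. We have $(1-\varphi)\Phi=t^{-e}G\xi$ and $\psi(G)=0$, whence $\psi\Phi=\Phi$. Let $\Omega(\xi)$ be the image of $\Phi$ under the natural map $(t^{-e}M)^{\psi=1}\to H^1(t^{-e}M)$.

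Specialize at $k$. Put $K_l=K(\mu_{p^l})$, and let $\Phi_l=\varphi^{-l}(\Phi)\in K_l((t))\otimes_K\Delta_k$ be the localization of $\Phi$ at $\zeta_{p^l}-1$. The formula of Cherbonnier--Colmez \cite[\S IV.2]{CC} (see \cite[\S2]{Nak} for $(\varphi,\Gamma)$-modules) says that $\nu(\Omega(\xi)_k)$ is a universal non-zero multiple of the coefficient of $t^k$ in $p^{-l}\Tr_{K_l/K}\Phi_l$, for large $l$. The equation $\psi\Phi=\Phi$ gives
\[p^{-1}\Tr_{K_{l+1}/K_l}\Phi_{l+1}=\Phi_l\quad(l\geq1),\qquad p^{-1}\Tr_{K_1/K}\Phi_1=(1-p^{-1}\varphi^{-1})\Phi_0,\]
where $\varphi(t)=pt$. The coefficient of $t^k$ in $\Phi_0$ is $g_k(1-p^k\varphi)^{-1}\xi_k$, where
\[g_k=\frac{1}{(e+k)!}\sum_ac_aa^{e+k}.\]
Since $g_0=1$, the sum is non-zero for all admissible $k$ once $C$ is small. Thus $\nu(\Omega(\xi)_k)=\gamma_k\cE(p^k\varphi)\xi_k$, with $\gamma_k\neq0$ depending only on $k$, $e$ and $G$.

At $k=0$ this shows that $\Omega$ is injective on the fibre. By (C1), $H^1(t^{-e}M)$ is free of rank $f$ near $0$. So $\Omega$ is an isomorphism there, and we take $b=\Omega^{-1}$.

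(2) The Tate dual of $tM^\vee$ is $t^{-1}M(\chi)$. This is the module attached to $(\Delta,p^{-1}\varphi)$ in the way that $M$ is attached to $(\Delta,\varphi)$. Construct $\Omega$ for it with $e=0$, and let $\lambda(\xi)$ be the Tate pairing of $z$ with $\Omega(\xi)$. The formula follows from (D1) and the computation above.

For the last assertion, choose $N$ and $G$ uniformly.
\end{proof}

Let $y\in\cP(Y)$ have weights $(h_i)$, and let $1\leq m<n$. Since the weight map is smooth, there is a map $C\to Y$, $s\mapsto y_s$, with $y_0=y$, along which
\[\delta_i=\unr(\alpha_i)z^{h_i}\langle\chi\rangle^s\quad(i\leq m),\qquad\delta_j=\unr(\alpha_j)z^{h_j}\quad(j>m)\]
for some $\alpha_1,\dots,\alpha_n\in\cO(C)^\times$. We call it an \textit{$m$-arc} at $y$. The eigenvalues at $y_k$ are $q^{-k}\alpha_i(k)$ and $\alpha_j(k)$. Hence $y_k\in\cP(Y)$ for all large admissible $k$.

The triangulation gives an extension $0\to\bD_{\leq m}\to\bD|_C\to\bD_{>m}\to0$. Lemma \ref{crysfam} applies to $\bD_{\leq m}\otimes\langle\chi\rangle^{-s}$ and to $\bD_{>m}$. For $i\leq m<j$ put
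\[\Delta_{ji}=\Hom_{K\otimes\cO(C)}(\Delta(\alpha_i),\Delta(\alpha_j)),\qquad M_{ji}=\cR_C\otimes\Delta_{ji}\otimes\langle\chi\rangle^{-s}.\]
For $e$ large we obtain inclusions
\begin{equation}\label{incl}
\Hom(\bD_{\leq m},\bD_{>m})\subset\bigoplus t^{-e}M_{ji},\qquad\Hom(\bD_{>m},\bD_{\leq m})\subset\bigoplus tM_{ji}^\vee.
\end{equation}
Write $\exp(L_k)$ for the class of the extension at $y_k$, and $L_{k,ij}:D_j\to D_i$ for the entries of $L_k$. Proposition \ref{PR}(2) gives a linear form $\lambda$ on $\bigoplus\Delta_{ji}$ such that, for $k=0$ and for large admissible $k$,
\begin{equation}\label{Lformula}
\Tr\tr(L_k\xi)=\gamma_k^*\,\lambda_k\big(\cE(p^{k-1}\varphi)^{-1}\xi\big)\qquad\text{for all }\xi\in\bigoplus\Delta_{ji,k}.
\end{equation}

\subsection{Density of good points}

\begin{lem}\label{persist}
Consider an $m$-arc at $y\in\cP(Y)$.
\begin{itemize}
\item[(1)] A pair $(I,\sigma)$ that is non-critical at $y$ is non-critical at $y_k$ for almost all $k$. In particular, if $y$ is good, so are almost all $y_k$.
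\item[(2)] Let $\xi=(\xi_{ji})$ be a section of $\bigoplus\Delta_{ji}$ supported at one embedding $\sigma$ and in one row or one column. Suppose that $\xi_{ji}(0)\neq0$ and $L_{0,ij}\neq0$ for some $(i,j)$. Then $\tr(L_k\xi_k)\neq0$ for almost all $k$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Multiplying $L_k$ by a non-zero scalar does not affect non-criticality. By (D2), Lemma \ref{crysfam} and (\ref{Lformula}), the pair is therefore non-critical at $y_k$ exactly when a certain rational function $P(s,Z)$ is non-zero at $(k,p^k)$. This function is defined and non-zero at $(0,1)$. Apply Lemma \ref{indep}. The last assertion follows from Proposition \ref{leaf}(3).

(2) By Lemma \ref{indep}, it suffices to show that $\lambda(\cE(Z\varphi/p)^{-1}\xi)$ is not identically zero. If it is, then (\ref{E2}) shows that $\lambda_0$ kills $\varphi^l\xi(0)$ for all $l\geq1$. The operator $\varphi^f$ has distinct eigenvalues on the entries of one row or column, and $\varphi$ permutes the embeddings cyclically. So the $E$-span of these vectors contains the whole fibre $\Delta_{ji,0}$. Then $L_{0,ij}=0$ by (\ref{Lformula}), a contradiction.
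\end{proof}

Let $\cS$ be the set of good points that lie in $\cP(Y)$ for some leaf $Y$ at some good point of $\cF$.

\begin{pro}\label{dense}
The good points of each $\cP(Y)$ are $p$-adically dense in $\cP(Y)$. The set $\cS$ is Zariski dense in $X$.
\end{pro}

\begin{proof}
In a given non-empty open subset of $\cP(Y)$, choose $y$ with the largest possible number of non-critical pairs. Suppose that some pair $(I,\sigma)$ is critical at $y$. Put $a=\min([1,n]\setminus I)$ and $b=\max I$. Then $a<b$, because initial segments are non-critical. Choose the pair with $b-a$ minimal. We find an arc along which it becomes non-critical for almost all $k$. By Lemma \ref{persist}(1), this contradicts the choice of $y$.

Regard $D_{[a,b]}$ as a filtered subquotient through the triangulation. The pair $(I,\sigma)$ is critical exactly when $(J,\sigma)$ is critical in $D_{[a,b]}$, where $J=I\cap[a,b]$. By minimality, $D_{[a+1,b]}$ and $D_{[a,b-1]}$ are non-critical at $y$.

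\textit{Case 1: $|J|\geq2$ or $b=a+1$.} Take an $a$-arc. In the $\sigma$-component of $D_{[a+1,b]}$, the intersection $D_J\cap F^{|J|-1}$ is a line. It varies analytically by Lemma \ref{crysfam}, and a generator $w$ has a non-zero coordinate at each $j\in J$. By (D2), $(J,\sigma)$ is non-critical at $y_k$ exactly when $\sum_{j\in J}L_{k,aj}(w_j)\neq0$.

If $|J|\geq2$, pick $j\in J$ with $j<b$. Then $L_{0,aj}\neq0$, because $D_{[a,b-1]}$ is non-critical. If $b=a+1$, then $L_{0,ab}\neq0$ by Proposition \ref{leaf}(2). In both cases Lemma \ref{persist}(2) applies.

\textit{Case 2: $J=\{b\}$ and $b>a+1$.} Take a $(b-1)$-arc. In the $\sigma$-component of $D_{[a,b-1]}$, the hyperplane $F^1$ is the kernel of an analytically varying linear form $\omega$, all of whose coordinates are non-zero. By (D2), $(J,\sigma)$ is non-critical at $y_k$ exactly when $\sum_{a\leq i<b}\omega\circ L_{k,ib}\neq0$. We have $L_{0,b-1,b}\neq0$ by Proposition \ref{leaf}(2), so Lemma \ref{persist}(2) applies again.

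Thus $y$ is non-critical, hence good. This proves the first assertion.

The second is now the usual argument \cite{GM,Che}. The Zariski closure $W$ of $\cS$ is non-empty, so it is smooth at some $y\in\cS$. By the first assertion, $W$ contains the germs of all $n!$ leaves at $y$. By Proposition \ref{leaf}(1) and Lemma \ref{linear}(1), their tangent spaces span $T_yX$. Hence $W=X$.
\end{proof}

\section{Rigidity of the fern}

Keep $X$, $V$, $\cF$ and $B$. Let $V'$ be a second family of rank $n$ over $X$. Objects attached to $V'$ carry a prime.

\begin{hypothesis}\label{close}
For every $y\in\cF$, the representation $V'_y$ is crystalline with the same Hodge--Tate weights as $V_y$ at each embedding, and corresponding slopes differ by at most $B$.
\end{hypothesis}

At a point of $\cF$ with separated eigenvalues, there is a unique labelling of the eigenvalues of $V'_y$ with $|\val(\alpha'_i/\alpha_i)|\leq B$. By (\ref{sep}), $V'_y$ is generic.

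\subsection{One embedding at a time}

The following step rests on the idea of Ding \cite{Ding}, in the language of dual exponentials used in \cite{BD}.

\begin{pro}\label{first}
Assume Hypothesis \ref{close}, and let $y\in\cS$. Then $V'_y$ is non-critical. There is a $K\otimes E$-linear isomorphism $g:D_{\cris}(V_y)\to D_{\cris}(V'_y)$ such that
\[g(D_i)=D'_i,\qquad g(F^i)=F'^i,\qquad\nu'_y(v)=g\,\nu_y(v)\,g^{-1}\quad\text{for all }v\in T_yX.\]
\end{pro}

\begin{proof}
Fix any ordering of the eigenvalues at $y$, and let $Y$ be its leaf. Apply Lemma \ref{interp} to $\bigwedge^i\bD'|_Y$, with $\delta=\delta_1\cdots\delta_i$ and $U=\{|\val u|\leq nB\}$. At a point of $\cP(Y)$, the largest weight of $\bigwedge^i\bD'$ is the weight of $\delta$, and $\alpha'_1\cdots\alpha'_i$ is an eigenvalue. This gives condition (1). Condition (2) follows from (\ref{sep}).

We obtain a morphism $\cR_Y(\delta\unr(u))\to\bigwedge^i\bD'|_Y$ whose image on $D_{\cris}$ at $y$ is $\bigwedge^iD'_{[1,i]}$. Let $v\in T_yY$. By functoriality, $\nu'_y(v)$ preserves $\bigwedge^iD'_{[1,i]}$ and acts on it by $d\kappa_1(v)+\dots+d\kappa_i(v)$. So it preserves the flag $D'_{[1,\bullet]}$ and acts on its $i$-th graded piece by $d\kappa_i(v)$.

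The Sen polynomials of $V$ and $V'$ agree on $\cP(Y)$, hence on $Y$ near $y$. By (D3), $\nu'_y(v)$ also acts on $F'^{i-1}/F'^i$ by $d\kappa_i(v)$. Choose $v$ so that the $d\kappa_i(v)$ are pairwise distinct at each embedding. Then $D'_{[1,i]}$ is the sum of the first $i$ eigenspaces of $\nu'_y(v)$, and $F'^i$ is the sum of the others. So the two flags are opposite. As the ordering was arbitrary, $V'_y$ is non-critical. It also follows that
\begin{equation}\label{nuprime}
\nu'_y(v)=\sum_id\kappa_i(v)\,(\pi'_{[1,i]}-\pi'_{[1,i-1]})\qquad\text{for all }v\in T_yY.
\end{equation}

Compare this with Proposition \ref{leaf}(1). A vector in $\ker\nu_y$ is tangent to $Y$ and killed by all the $d\kappa_i$, so it lies in $\ker\nu'_y$. Hence $\nu'_y=\theta\circ\nu_y$ for an $E$-linear map $\theta:\fb\to\fb'$. Varying the ordering and $v$ in (\ref{nuprime}) gives $\theta(\pi_{I,\sigma})=\pi'_{I,\sigma}$ for all $I$ and $\sigma$. Now apply Lemma \ref{linear} at each embedding.
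\end{proof}

\subsection{Frobenius and the remaining parameters}

The map $g$ has so far no relation to $\varphi$. We obtain one by letting the point move.

\begin{pro}\label{second}
Assume Hypothesis \ref{close}, and let $y\in\cS$. Then $V'_y$ is an unramified twist of $V_y$.
\end{pro}

\begin{proof}
Choose $Y$ with $y\in\cP(Y)$, and a $1$-arc $C\to Y$ at $y$. By Lemma \ref{persist}(1), $y_k\in\cS$ for almost all $k$. For these $k$, and for $k=0$, let $g_k$ be given by Proposition \ref{first}.

\textit{Step 1: the family $V'$ on the arc.} Lemma \ref{interp} gives a morphism $\cR_C(\delta_1\unr(u))\to\bD'|_C$ with $|\val u|\leq B$. It is saturated at $0$ because $V'_y$ is non-critical. By (C3) it has a quotient $\bD'_{>1}$ after shrinking $C$. For $k=0$ and for large admissible $k$, the fibre of $\bD'_{>1}$ is crystalline with weights $h_2,\dots,h_n$. Its eigenvalues have valuations within $B$ of $\val\alpha_2,\dots,\val\alpha_n$. So Lemma \ref{crysfam} applies. We obtain $\varphi$-modules $\Delta'_{j1}$ and the analogues of (\ref{incl}) and (\ref{Lformula}) for $V'$. We use the same $e$, $\gamma_k$ and $\gamma^*_k$ for both families.

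\textit{Step 2: comparison of the normal classes.} Fix $j\geq2$, and write $(\Delta,\varphi)=\Delta_{j1}$ and $(\Delta',\varphi')=\Delta'_{j1}$. Conjugation by $g_k$ is a $K\otimes E$-linear isomorphism $\theta_k:\Delta_k\to\Delta'_k$.

Push the Kodaira--Spencer map of $V$ forward along
\[\End\bD|_C\to\Hom(\bD_{\leq1},\bD_{>1})\to t^{-e}M_{j1},\]
and do the same for $V'$. Proposition \ref{PR}(1) gives $\cO(C)$-linear maps $\beta:TX|_C\to\Delta$ and $\beta':TX|_C\to\Delta'$ that compute the $(j,1)$-entries:
\[\nu_{y_k}(v)_{j1}=\gamma_k\cE(p^k\varphi)\beta_k(v),\qquad\nu'_{y_k}(v)_{j1}=\gamma_k\cE(p^k\varphi')\beta'_k(v).\]
Since $y$ is good, $v\mapsto\nu_y(v)_{j1}$ is surjective. So $\beta$ has a right inverse $\iota$ near $0$. Put $A=\beta'\iota:\Delta\to\Delta'$. Proposition \ref{first} gives, for $k=0$ and for almost all $k$,
\begin{equation}\label{key}
\theta_k\,\cE(p^k\varphi)=\cE(p^k\varphi')\,A_k.
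\end{equation}

\textit{Step 3: we claim that $\varphi'\theta_0=\theta_0\varphi$.} Suppose first that $f\geq2$. Put $H=\varphi'^{-1}A\varphi$. By (\ref{E1}) and (\ref{key}), $\theta_k$ is the value at $(k,p^k)$ of the rational function
\[\Theta(Z)=R(Z\varphi')\,H\,R(Z\varphi)^{-1}=H+(1-p)(\varphi'H-H\varphi)Z+\cdots.\]
Each $\theta_k$ commutes with the action of $K$. By Lemma \ref{indep}, so does $\Theta(Z)$, and hence so does each of its Taylor coefficients. Thus $H$ is $K$-linear. It follows that $\varphi'H-H\varphi$ is both $K$-linear and Frobenius-semilinear. Since $K\neq\Qp$, it is zero. Therefore $\Theta(Z)=H$, and $\theta_0=H_0$ intertwines $\varphi$ and $\varphi'$.

Suppose next that $f=1$, so that $\varphi$ and $\varphi'$ are functions on $C$. The map $g_k$ preserves $F^1$, which is the graph of $L_k$. Hence $L'_{k,1j}\circ\theta_k(\xi)=L_{k,1j}\circ\xi$ as scalars, for all $\xi\in\Delta_k$. Let $\lambda,\lambda'$ be the restrictions to $\Delta,\Delta'$ of the forms in (\ref{Lformula}). Using (\ref{key}) and Lemma \ref{indep}, we find
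\[\cE(Z\varphi'/p)^{-1}\cE(Z\varphi')\,\lambda'A=\cE(Z\varphi/p)^{-1}\cE(Z\varphi)\,\lambda.\]
By (\ref{E3}), the first two Taylor coefficients give $\lambda'A=\lambda$ and $\varphi'\lambda'A=\varphi\lambda$. We have $\lambda\neq0$, because $\{j\}$ is non-critical at $y$. So $\varphi'=\varphi$, which proves the claim.

\textit{Step 4: conclusion.} On $D_i$ we have $g_0^{-1}\varphi'g_0=c_i\varphi$ for some $c_i\in(K\otimes E)^\times$. Step 3 says that $c_j=c_1$ for every $j$. Thus $D_{\cris}(V'_y)$ is the tensor product of $D_{\cris}(V_y)$ with a rank one $\varphi$-module with trivial filtration. This module has slope zero, by weak admissibility of the two determinants. It therefore comes from an unramified character. The proposition follows because $D_{\cris}$ is fully faithful on crystalline representations.
\end{proof}

\subsection{Main results}

\begin{thm}\label{main}
Let $\cF$ be a fern for $V$, and assume Hypothesis \ref{close}. Then there are a connected finite \'etale cover $\widetilde X\to X$ and an unramified character $\eta:\Gal_K\to\cO(\widetilde X)^\times$ such that $\tr V'=\eta\cdot\tr V$ on $\widetilde X$. For $y\in\widetilde X$ we have $V'_y\cong V_y\otimes\eta_y$ if $V_y$ is absolutely irreducible, or if $V_y$ and $V'_y$ are both generic non-critical crystalline with regular weights.
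\end{thm}

\begin{proof}
By Propositions \ref{dense} and \ref{second}, the character $\det V'/\det V$ is unramified on $X$. Its unramified $n$-th roots are parametrized by a finite \'etale cover of $X$, with a universal character $\eta$. Each point of $\cS$ lifts to a point of this cover at which $V'\cong V\otimes\eta$. These lifts are Zariski dense in some connected component $\widetilde X$. The identity of traces follows. It gives the isomorphism at absolutely irreducible points.

By semicontinuity, there is a non-zero map $V_y\otimes\eta_y\to V'_y$ at every $y\in\widetilde X$. Suppose that both sides are generic and non-critical. They have the same weights, since their semisimplifications agree. Let $r$ be the rank of the map. Its image is a quotient of a non-critical representation, so it carries the $r$ smallest weights. It is also a subrepresentation of a non-critical representation, so it carries the $r$ largest weights. The weights are regular, so $r=n$.
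\end{proof}

Theorem \ref{intro1} is the case in which $\cF$ consists of all crystalline points with regular weights.

\section{Application to automorphic forms}

Let $F/F^+$ be a CM extension, unramified at all finite places, with $p$ inert in $F^+$ and split in $F$. Put $K=F^+_p$, and fix a place of $F$ above $p$. Let $\mathbf{G}$ be a unitary group in $n$ variables for $F/F^+$ that is compact at infinity and quasi-split at all finite places. Let $\pi$ be an automorphic representation of $\mathbf{G}$ that is unramified at $p$, and let $\rho_\pi$ be its Galois representation.

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[(a)] $\rho_\pi$ is absolutely irreducible and $H^1_f(F^+,\ad\rho_\pi)=0$.
\item[(b)] $\rho_\pi|_{\Gal_K}$ is generic and non-critical.
\end{itemize}
\end{hypothesis}

The vanishing in (a) holds when $\rho_\pi(\Gal_{F(\mu_{p^\infty})})$ is enormous, by Newton--Thorne \cite{NT}. Fix a tame level for $\pi$. Let $X_\pi$ be a small connected neighbourhood of $\rho_\pi$ in the space of polarized deformations unramified outside $p$ and the level. Let $\cF_\pi\subset X_\pi$ be the set of automorphic points of this tame level that are crystalline at $p$. We use two standard facts.
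\begin{itemize}
\item[(G1)] Under (a), $X_\pi$ is smooth of dimension $fn(n+1)/2$ at $\rho_\pi$, and its tangent space maps isomorphically onto $H^1(K,\ad\rho_\pi)/H^1_f(K,\ad\rho_\pi)$. This follows from Poitou--Tate duality; see \cite{All,Che}. We shrink $X_\pi$ so that it is smooth.
\item[(G2)] The eigenvariety of this tame level is reduced and equidimensional of dimension $fn$, and its part over $X_\pi$ is closed in $X_\pi\times\cT^n$. It contains $(y,(\unr(\alpha_i)z^{h_i})_i)$ for every good $y\in\cF_\pi$ and every ordering of its eigenvalues. Near such a point, the points of algebraic weight with sufficiently large gaps accumulate there, lie over $\cF_\pi$, and are trianguline with the given parameter. See \cite{Che} and \cite{BHS2}.
\end{itemize}

\begin{lem}\label{autfern}
Under Hypothesis \ref{hyp}, $\cF_\pi$ is a fern for the restriction to $\Gal_K$ of the universal family.
\end{lem}

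\begin{proof}
The point $\rho_\pi$ is good by (G1). Let $y\in\cF_\pi$ be good, and let $Y$ be a leaf at $y$, viewed inside $X_\pi\times\cT^n$. It is smooth of dimension $fn$. By its construction, it contains every nearby point that is trianguline with the given parameter. By (G2), it therefore contains the germ of the eigenvariety. The dimensions agree, so the two germs coincide. Now (G2) gives the condition of Definition \ref{fern}.
\end{proof}

\begin{thm}\label{global}
Let $\pi$ and $\pi'$ satisfy Hypothesis \ref{hyp} with the same $n$ and $K$; the CM fields and tame levels may differ. Let $\phi:X_\pi\to X_{\pi'}$ be an analytic map with $\phi(\rho_\pi)=\rho_{\pi'}$ and $\phi(\cF_\pi)\subset\cF_{\pi'}$. Assume that on $\cF_\pi$ it preserves weights and changes slopes by a bounded amount. Then $\rho_{\pi'}|_{\Gal_K}$ is an unramified twist of $\rho_\pi|_{\Gal_K}$. In particular, the two representations have the same Hodge parameter in $\mathbf{T}\backslash(\GL_n/\mathbf{B})^f$ for matching orderings of their eigenvalues.
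\end{thm}

\begin{proof}
Let $V$ be the universal family on $X_\pi$, and let $V'$ be the pullback under $\phi$ of the universal family on $X_{\pi'}$, both restricted to $\Gal_K$. By Lemma \ref{autfern}, Theorem \ref{main} applies with $\cF=\cF_\pi$. Both fibres at $\rho_\pi$ are generic and non-critical.
\end{proof}

\section{Appendix: projections attached to a non-critical flag}

Let $W=W_1\oplus\dots\oplus W_n$ be a sum of lines over a field. Let $F^\bullet$ be a complete decreasing flag such that $W=W_I\oplus F^{|I|}$ for all $I$. Let $\fb$ be its stabilizer, and let $\pi_I\in\fb$ be the projection onto $W_I$ along $F^{|I|}$. Part (1) below is the non-critical case of the envelope lemma of \cite{HMS}. Part (2) is the linear algebra behind Ding's theorem \cite{Ding,BD}. We include a short proof.

\begin{lem}\label{linear}
\begin{itemize}
\item[(1)] The $\pi_I$ span $\fb$.
\item[(2)] Let $(W'_i,F'^\bullet)$ be a second such datum, and let $\theta:\fb\to\fb'$ be linear with $\theta(\pi_I)=\pi'_I$ for all $I$. Then $\theta$ is conjugation by an isomorphism $g:W\to W'$ with $g(W_i)=W'_i$ and $g(F^i)=F'^i$ for all $i$.
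\end{itemize}
\end{lem}

\begin{proof}
Let $1\leq m<n$ and $|S|=m+1$. Then $\ell_S=W_S\cap F^m$ is a line, and these lines span $F^m$. Write $S=J\sqcup\{a,b\}$. The difference $\pi_{J\cup\{a\}}-\pi_{J\cup\{b\}}$ is non-zero, with kernel $W_J\oplus F^m$ and image $\ell_S$. As $J$ varies in $S$, the linear forms with these kernels span $(W/F^m)^\vee$. Hence
\begin{equation}\label{span}
\text{the }\pi_I-\pi_{I'}\text{ with }I,I'\subset S\text{ of size }m\text{ span }\Hom(W/F^m,\ell_S).
\end{equation}

(1) By (\ref{span}), the span of the $\pi_I$ contains every $\Hom(W/F^m,F^m)$. So it contains the nilpotent radical of $\fb$. The $\pi_{[1,m]}$, for $1\leq m\leq n$, span the quotient of $\fb$ by this radical.

(2) The hyperplanes $F^1$ and $F'^1$ contain none of the given lines. So there is an isomorphism $g$ with $g(W_i)=W'_i$ and $g(F^1)=F'^1$. We use it to identify $W$ with $W'$.

Suppose that $F^m=F'^m$ for some $1\leq m\leq n-2$. Then $\pi_I=\pi'_I$ for $|I|=m$. By (\ref{span}), $\theta$ is the identity on $\Hom(W/F^m,F^m)$. Let $|S|=m+2$. Again by (\ref{span}), $\theta$ maps $\Hom(W/F^{m+1},\ell_S)$ into $\Hom(W/F'^{m+1},\ell'_S)$. The first space contains the non-zero subspace $\Hom(W/F^m,\ell_S)$, which $\theta$ fixes pointwise. Therefore $\ell_S=\ell'_S$ for all such $S$, and $F^{m+1}=F'^{m+1}$.

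By induction the two flags agree. Then $\pi_I=\pi'_I$ for all $I$, and $\theta$ is the identity by (1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{All} P. Allen, \textit{Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. 165 (2016).
\bibitem{Bre} C. Breuil, \textit{Remarks on some locally $\Qp$-analytic representations of $\GL_2(F)$ in the crystalline case}, London Math. Soc. Lecture Note Ser. 393 (2012).
\bibitem{BD} C. Breuil and Y. Ding, \textit{Hodge filtration and crystalline representations of $\GL_n$}, preprint (2025).
\bibitem{BHS2} C. Breuil, E. Hellmann and B. Schraen, \textit{Smoothness and classicality on eigenvarieties}, Invent. Math. 209 (2017).
\bibitem{BHS} C. Breuil, E. Hellmann and B. Schraen, \textit{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).
\bibitem{Che} G. Chenevier, \textit{On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
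\bibitem{CC} F. Cherbonnier and P. Colmez, \textit{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. 12 (1999).
\bibitem{Ding} Y. Ding, \textit{$p$-adic Hodge parameters in the crystabelline representations of $\GL_n$}, arXiv:2407.21237.
\bibitem{GM} F. Gouv\^ea and B. Mazur, \textit{On the density of modular representations}, in Computational Perspectives on Number Theory, AMS/IP Stud. Adv. Math. 7 (1998).
\bibitem{HMS} E. Hellmann, C. Margerin and B. Schraen, \textit{Density of automorphic points in deformation rings of polarized global Galois representations}, Duke Math. J. 171 (2022).
\bibitem{KPX} K. Kedlaya, J. Pottharst and L. Xiao, \textit{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
\bibitem{Kis} M. Kisin, \textit{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
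\bibitem{LTXZ} R. Liu, N. X. Truong, L. Xiao and B. Zhao, \textit{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.
\bibitem{Nak} K. Nakamura, \textit{Iwasawa theory of de Rham $(\varphi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu 13 (2014).
\bibitem{Nak2} K. Nakamura, \textit{Zariski density of crystalline representations for any $p$-adic field}, J. Math. Sci. Univ. Tokyo 21 (2014).
\bibitem{NT} J. Newton and J. Thorne, \textit{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).
\bibitem{PR} B. Perrin-Riou, \textit{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local}, Invent. Math. 115 (1994).
\bibitem{Sch} P. Scholze, \textit{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\end{thebibliography}

\end{document}
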